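\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\key}{\kappa}
\newcommand{\dol}{\mbox{\$}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf Merging de Bruijn graphs and Wheeler graphs\\ without partition refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Egidi, Louza and Manzini showed that two succinct de Bruijn graphs, and under an
ordering assumption two succinct Wheeler automata, can be merged with about four
bits of working space per node. Both of their algorithms maintain and refine a
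partition of the nodes. We prove both theorems without doing so. In the first part
we merge de Bruijn graphs by running a plain counting sort iteration twice, with
opposite rules for ties. In the second part we merge Wheeler automata as one merges
two sorted lists, comparing states by walking backward from them. The time bounds
are unchanged and the space drops to three bits per node. Moreover, the second
algorithm succeeds whenever the union automaton has any Wheeler order, compatible
with the input orders or not.
\end{abstract}

\section{Introduction}

Large compressed indexes are often built by merging smaller ones, and the memory
taken by the merge then limits the size of the data that can be indexed. Egidi,
Louza and Manzini~\cite{ELM} proved two main theorems on this problem, one for de
Bruijn graphs and one for Wheeler graphs. This paper gives simpler proofs of both.
The two parts are independent, and neither uses a result of~\cite{ELM}.

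The first part concerns the BOSS representation~\cite{BOSS} of order-$k$ de Bruijn
graphs. For inputs with $n$ nodes and $m$ edges over $\sigma$ symbols, Muggli
\emph{et al.}~\cite{MAB} gave an $\Oh(mk)$ time merging algorithm, and~\cite{ELM}
reduced the working space to $4n$ bits plus $\Oh(\sigma)$ words. The latter
algorithm adapts the BWT merging iteration of Holt and McMillan~\cite{HM}, and finds
equal $k$-mers by tracking blocks of nodes that are still tied. We keep the adapted
iteration and discard the blocks. Since the iteration is stable, its starting point
decides how ties are broken. Two runs from opposite starting points therefore
disagree exactly at the shared $k$-mers. This gives $\Oh(mk)$ time with $3n$ bits
plus $\Oh(\sigma)$ words (Theorem~\ref{thm:dbg}). Union and other set operations
have recently been studied also for the spectral BWT~\cite{ADMP}, a related
representation that we do not consider.

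The second part concerns Wheeler graphs~\cite{GMS}, viewed as automata. Let $\U$ be
the automaton, with state set $V$, obtained by identifying the start states of two
Wheeler automata. The algorithm of~\cite{ELM} takes $\Oh(|V|^2)$ time and
$4|V|+o(|V|)$ bits. It either returns a Wheeler automaton equivalent to $\U$, or
reports that $\U$ has no Wheeler order compatible with the orders of the inputs. Its
proof introduces ordered partitions that every compatible order must respect, shows
that a refinement step preserves this property, and bounds the number of steps. Our
proof rests on a different observation: \emph{backward walks that start in different
inputs cannot meet before they reach the start state}. In a Wheeler order of $\U$,
therefore, all strings read backward from a state of one input lie on the same side
of all strings read backward from a state of the other. This can be tested directly,
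and the test is all that an ordinary merge of two sorted lists needs. We obtain
$\Oh(|V|^2)$ time and $3|V|+\Oh(\log|V|)$ bits, and a failure now certifies that $\U$
has no Wheeler order at all (Theorem~\ref{thm:wheeler}).

Several ingredients of the second part are known. Looking only at the smallest and
largest predecessor of a state, and collapsing states that remain tied, are ideas
of~\cite{ELM}. Lemma~\ref{lem:walks} is a variant of the argument by which Alanko
\emph{et al.}~\cite{ADPP} relate the Wheeler order to the order of strings. Our
strings $\lo$ and $\hi$ are truncations of the infimum and supremum strings of Conte
\emph{et al.}~\cite{Conte} and Kim \emph{et al.}~\cite{KOP}. Becker \emph{et
al.}~\cite{BCKPT} compare the supremum of one NFA state with the infimum of another
by following two backward walks. Comparing contexts extracted on demand is also
familiar from BWT merging, see for instance~\cite{Gagie}. Finally, partition
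refinement computes a sorted quotient of any Wheeler NFA in $\Oh(|E|\log|V|)$
time~\cite{BCC}, but it uses a linear number of words. What we add is that, for the
union of two sorted automata, comparisons of truncated extreme strings across the two
inputs suffice for the whole task.

\section{Background and notation}

The alphabet is $\Sigma=\{1,\ldots,\sigma\}$, and $\dol$ is an extra symbol smaller
than all others. We write $\preceq$ for the lexicographic order and $\alpha[1,h]$ for
the length-$h$ prefix of $\alpha$. We use the word RAM model and assume that each
symbol of $\Sigma$ labels some input edge. As in~\cite{ELM}, \emph{working space}
does not count the input and the output.

\subsection{de Bruijn graphs}

Take a collection of strings and put $\dol^k$ in front of each. Its order-$k$ de
Bruijn graph has a node for each distinct $k$-mer. It has an edge for each distinct
$(k+1)$-mer, going from its first $k$ symbols to its last $k$ symbols and labeled
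with its last symbol. The \emph{key} $\key(x)$ of a node $x$ is its $k$-mer reversed,
and $\lambda(x)$ is the first symbol of $\key(x)$. The \emph{root} $\dol^k$ is the
only node with no incoming edge. The graph of the union of two collections is the
union of their graphs, with nodes of equal key identified.

The BOSS representation~\cite{BOSS} lists the nodes by increasing key. The array $W$
contains the sorted outgoing labels of each node in turn, with a placeholder $\dol$
for a node that has none. The bitvector $\last$ marks the final entry of each node.
The bitvector $W^-$ \emph{flags} one incoming edge of each non-root node $y$, namely
the one whose source has the smallest key. We call this source $p(y)$. It is
convenient to imagine a flagged loop labeled $\dol$ at the root, which is not stored.
Then every node $y$ has exactly one flagged incoming edge, and
\begin{equation}\label{eq:key}
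\key(y)=\lambda(y)\,\key(p(y))[1,k-1].
\end{equation}

\subsection{Wheeler graphs}\label{sec:wg}

Automata are nondeterministic and have no $\epsilon$-transitions. The start state $s$
is the only state of in-degree $0$, and every state lies on a path from $s$ to a
final state. A \emph{Wheeler order}~\cite{GMS} is a total order of the states, with
$s$ first, such that any two edges $(x',x,a)$ and $(y',y,b)$ satisfy: $a<b$ implies
$x<y$, and $a=b$, $x'<y'$ implies $x\le y$. A \emph{Wheeler automaton} is an
automaton together with such an order.

In a Wheeler automaton the edges entering a state $x$ share one label $\lambda(x)$.
Again we imagine a loop labeled $\dol$ at $s$, which is not stored and plays no role
in the language. Thus $\lambda(s)=\dol$, every state has a predecessor, and the only
predecessor of $s$ is $s$. In contrapositive form, the Wheeler conditions say that
whenever $x<y$:
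\begin{itemize}
\item[(W1)] $\lambda(x)\le\lambda(y)$;
\item[(W2)] if $\lambda(x)=\lambda(y)$, then $x'\le y'$ for all predecessors $x'$ of
$x$ and $y'$ of $y$.
\end{itemize}

The succinct representation~\cite{GMS} lists the states in order. It stores their
in-degrees and out-degrees in unary in bitvectors $I$ and $O$, their sorted outgoing
labels in an array $L$, and in $C[c]$ the number of edges with label below $c$. One
bit per state tells whether it is final. Our input model is that of~\cite{ELM}. The
arrays come with constant time rank and select, as is possible when $\sigma$ is
polynomial in the word size~\cite{BN}. The $j$-th occurrence of $c$ in $L$ is the
$(C[c]+j)$-th edge of $I$, so in constant time we get $\lambda(x)$, the degrees of
$x$, its $i$-th successor, and its $i$-th smallest predecessor.

\section{Merging BOSS representations of de Bruijn graphs}

Let $G_0$ and $G_1$ be the input graphs, with $n_0$ and $n_1$ nodes. Let $Q$ be the
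disjoint union of their node sets, let $n=n_0+n_1$, and let $m$ be the total length
of the two arrays $W$. We only scan the input arrays from left to right, so this
section needs no rank or select structures.

\subsection{Phase 1: Sorting the keys twice}

An \emph{interleaving} is a list of $Q$ in which the nodes of each graph appear by
increasing key. We store it in $n$ bits, writing $b$ for each node of $G_b$.

A \emph{sweep}~\cite{HM,ELM} visits the nodes in the order of an interleaving and
reads their outgoing edges. For each flagged edge of $G_b$ with label $c$, the root
loops included, it appends the bit $b$ to bucket $c$. We regard this bit as standing
for the target of the edge. The result is the concatenation of the buckets
$\dol,1,\ldots,\sigma$. The bucket sizes are the same in every sweep and can be
counted beforehand, so one cursor per bucket lets us write the result directly in a
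second $n$-bit array.

For $b\in\{0,1\}$ and $0\le h\le k$, let $Z^b_h$ be the interleaving that sorts the
nodes first by $\key(x)[1,h]$, then by graph with $G_b$ first, and then by $\key(x)$.
In particular $Z^0_0=0^{n_0}1^{n_1}$ and $Z^1_0=1^{n_1}0^{n_0}$.

\begin{lemma}\label{lem:sweep}
For $h<k$, a sweep turns $Z^b_h$ into $Z^b_{h+1}$.
\end{lemma}

\begin{proof}
The sweep lists every node $y$ once, sorted by $\lambda(y)$ and then by the position
of $p(y)$ in $Z^b_h$. That is, it sorts by
\[
\lambda(y),\qquad \key(p(y))[1,h],\qquad \text{the graph of $y$ ($G_b$ first)},
\qquad \key(p(y)).
\]
By~\eqref{eq:key}, the first two criteria together are $\key(y)[1,h+1]$. Two distinct
nodes that tie on the first three criteria have distinct keys with the same first
symbol. By~\eqref{eq:key} again, these keys compare as the keys of their sources do.
\end{proof}

We compute $Z^0_k$ with $k$ sweeps and $Z^1_k$ with $k$ more.

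\subsection{Phase 2: Finding the shared keys}

Let $K_1\preceq\cdots\preceq K_n$ be the keys of all nodes of $Q$. Both $Z^0_k$ and
$Z^1_k$ list the nodes in this order. At a key that occurs once they have the same
bit. At a key that occurs twice, the first reads $01$ and the second reads $10$.
Hence the bitvector $D=Z^0_k\wedge\neg Z^1_k$ satisfies
\begin{equation}\label{eq:dup}
D[q]=1 \iff q>1 \text{ and } K_q=K_{q-1}.
\end{equation}

\subsection{Phase 3: Writing the union graph}

We visit the nodes once more in the order $Z^0_k$, handling a node with $D[q]=1$
together with the node before it. For each key we merge the one or two sorted lists
of outgoing labels, dropping repetitions and placeholders, and we write a placeholder
if nothing is left. This produces $W$ and $\last$.

During the same pass we advance the bucket cursors as in a sweep, without writing to
the buckets. Each flagged input edge thereby receives a position $q$.

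\begin{lemma}\label{lem:flags}
An edge of the union graph is flagged if and only if one of its copies in the inputs
is flagged and receives a position $q$ with $D[q]=0$.
\end{lemma}

\begin{proof}
Sources are visited by nondecreasing key. By~\eqref{eq:key}, the keys of the targets
are then nondecreasing within each bucket, and so across all positions. Each node of
$Q$ is the target of one flagged edge, so the target at position $q$ has key $K_q$.
By~\eqref{eq:dup}, $D[q]=0$ holds exactly for the first flagged edge encountered
whose target has that key. Each input flags the edge from its own smallest source, so
this first edge comes from the smallest source in the union.
\end{proof}

For example, take $k=2$ and the collections $\{\mathrm{ACT}\}$ and $\{\mathrm{CT}\}$.
Then $Z^0_2=0101001$, $Z^1_2=1001010$ and $D=0100001$, so the shared nodes are the
root and CT. The edges into CT from $\dol$C and from AC receive positions $6$ and
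$7$, and only the former keeps its flag.

\subsection{Implementation details and analysis}

There are $2k+\Oh(1)$ passes, each of $\Oh(m+\sigma)=\Oh(m)$ time. The first run of
sweeps alternates between two $n$-bit arrays. The second needs two as well, while a
third holds $Z^0_k$. The vector $D$ overwrites $Z^1_k$. The bucket sizes and cursors
take $\Oh(\sigma)$ words. We have proved the following.

\begin{theorem}\label{thm:dbg}
From the BOSS representations of two order-$k$ de Bruijn graphs, the BOSS
representation of their union can be computed in $\Oh(mk)$ time with $3n$ bits plus
$\Oh(\sigma)$ words of working space. The inputs are only scanned and the output is
written sequentially.\qed
\end{theorem}

\subsection{Comparison with earlier work}

The algorithm of~\cite{ELM} maintains block boundaries, a current block identifier
for each symbol, and a two-bit encoding of the round in which each boundary appeared.
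Equation~\eqref{eq:dup} replaces all of this, together with the invariant on common
prefix lengths that justifies it. The price is about twice as many sweeps. The
boundaries also yield the variable order representation, which is the subject of a
separate theorem of~\cite{ELM} that we do not reprove.

\section{Merging Wheeler graphs as sorted lists}

Let $\Aut_0$ and $\Aut_1$ be Wheeler automata with state sets $V_0,V_1$ and start
states $s_0,s_1$. The \emph{union automaton} $\U$ is their disjoint union with $s_0$
and $s_1$ identified into one start state $s$, which is final if either of them is.
It recognizes the union of the two languages. Let $V$ be its state set. In this
section $Q$ is the disjoint union of $V_0$ and $V_1$, and $n=|Q|=|V|+1$.

\begin{definition}
A \emph{backward walk} from $x$ is a sequence of $n$ states $x=x_1,x_2,\ldots,x_n$ in
which each $x_{t+1}$ is a predecessor of $x_t$. It \emph{spells}
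$\lambda(x_1)\cdots\lambda(x_n)$. For $x\in Q$, let $S(x)$ be the set of strings
spelled by backward walks from $x$ in its own automaton. Let $\lo(x)$ be the string
spelled by always choosing the smallest predecessor, and $\hi(x)$ the one spelled by
always choosing the largest.
\end{definition}

\begin{lemma}\label{lem:walks}
Let $(x_t)$ and $(y_t)$ be backward walks in a Wheeler automaton, spelling $\alpha$
and $\beta$. Suppose that $x_1\le y_1$, and that $x_{t+1}\le y_{t+1}$ whenever
$x_t=y_t$. Then $\alpha\preceq\beta$.
\end{lemma}

\begin{proof}
If $x_t\le y_t$ and $\lambda(x_t)=\lambda(y_t)$, then $x_{t+1}\le y_{t+1}$. This is
the hypothesis when $x_t=y_t$, and it is (W2) otherwise. So at the first $t$ where
the labels differ, if there is one, we still have $x_t\le y_t$. Then (W1) gives
$\lambda(x_t)<\lambda(y_t)$.
\end{proof}

The hypothesis about $x_t=y_t$ holds if the first walk always chooses the smallest
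predecessor. It also holds if the second always chooses the largest. Applying the
lemma inside one input, first with $x_1=y_1$ and then with $x_1<y_1$, we get
\begin{gather}
\lo(x)=\min S(x),\qquad \hi(x)=\max S(x),\label{eq:minmax}\\
\text{$\lo$ and $\hi$ are nondecreasing along the order of each input.}\label{eq:mono}
\end{gather}

\subsection{The merging algorithm}

Start with the sorted lists $V_0$ and $V_1$ and an empty result list. While both
input lists are nonempty, let $u$ and $v$ be their first elements, and do the
following.
\begin{enumerate}
\item If $\hi(u)\preceq\lo(v)$, move $u$ to the end of the result.
\item Otherwise, if $\hi(v)\preceq\lo(u)$, move $v$ to the end of the result.
\item Otherwise, stop and report failure.
\end{enumerate}
When one list is exhausted, append the rest of the other.

\begin{lemma}\label{lem:fail}
If the algorithm fails, then $\U$ has no Wheeler order.
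\end{lemma}

\begin{proof}
Suppose that it fails at $u$ and $v$. Neither is a start state, because
$\hi(s_b)=\dol^n$ is the smallest string of length $n$. So they are distinct states
of $\U$. Suppose that $\U$ has a Wheeler order, say with $u<v$. The walks that define
$\hi(u)$ and $\lo(v)$ are also backward walks in $\U$. They come from different
inputs, so they can meet only at $s$, where both then stay. Lemma~\ref{lem:walks},
applied in $\U$, gives $\hi(u)\preceq\lo(v)$, and the algorithm would not have
failed. The case $v<u$ is symmetric.
\end{proof}

From now on assume that the algorithm succeeds, and let $<$ be the order of the
result list, which extends both input orders. Let $x<y$ belong to different inputs.
When $x$ was moved, the first element $z$ of the other list satisfied $z\le y$. Hence
$\hi(x)\preceq\lo(z)\preceq\lo(y)$ by~\eqref{eq:mono}. With~\eqref{eq:minmax} this
gives
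\begin{equation}\label{eq:sep}
\alpha\preceq\beta\quad\text{for all $\alpha\in S(x)$ and $\beta\in S(y)$, whenever
$x<y$ lie in different inputs.}
\end{equation}
By~\eqref{eq:mono} and~\eqref{eq:sep}, both $\lo$ and $\hi$ are nondecreasing along
the whole result list.

\subsection{A Wheeler automaton for the union language}

Write $x\equiv y$ if $x=y$ or if $S(x)\cup S(y)$ consists of a single string. This is
an equivalence relation on $Q$. By~\eqref{eq:minmax} and the monotonicity of $\lo$
and $\hi$,
\begin{equation}\label{eq:test}
\text{for $x<y$:}\qquad x\equiv y\iff \lo(x)=\hi(y).
\end{equation}
In that case any $z$ between $x$ and $y$ has
$\lo(x)\preceq\lo(z)\preceq\hi(z)\preceq\hi(y)$, so $z\equiv x$. The classes are thus
intervals of the list, and they inherit its order. The first class is $\{s_0,s_1\}$.

\begin{definition}
The states of the automaton $\U'$ are the classes $[x]$. It has an edge $([x],[y],a)$
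whenever an input has an edge $(x,y,a)$. Its start state is $\{s_0,s_1\}$, and a
class is final if it contains a final state.
\end{definition}

This automaton is a quotient of $\U$, and it inherits the conventions of
Section~\ref{sec:wg}. For $x\in Q$, let $R(x)$ be the set of words that lead to $x$
from the start state of its own automaton. The next lemma is the reason why walks of
length $n$ are long enough.

\begin{lemma}\label{lem:short}
If all strings of $S(x)\cup S(y)$ agree on their first $n-1$ symbols, then
$x\equiv y$ and $R(x)=R(y)$.
\end{lemma}

\begin{proof}
A shortest path from the start state to $x$ has at most $n-1$ states, so the common
prefix contains $\dol$. In a spelled string only $\dol$ can follow $\dol$. Hence
$S(x)\cup S(y)$ is a single string $\gamma\dol\cdots\dol$ with $\gamma\in\Sigma^*$,
and $x\equiv y$. Now take any word in $R(x)$ or $R(y)$. Reversed, and then padded
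with $\dol$ or cut to length $n$, it belongs to $S(x)\cup S(y)$. It must therefore be
the reverse of $\gamma$. Since $R(x)$ and $R(y)$ are nonempty, they are equal.
\end{proof}

\begin{lemma}\label{lem:lang}
The automata $\U'$ and $\U$ recognize the same language.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:short}, $R$ is constant on each class. It suffices to show that the
words leading to $[y]$ in $\U'$ are exactly those of $R(y)$. Every word of $R(y)$
leads to $[y]$, since paths of the inputs map to paths of $\U'$. For the converse we
use induction on the length of the word. The empty word leads only to $\{s_0,s_1\}$.
If $wa$ leads to $[y]$, its last edge comes from an input edge $(x,z,a)$ with
$z\equiv y$, and $w$ leads to $[x]$. By induction $w\in R(x)$, so $wa\in R(z)=R(y)$.
\end{proof}

\begin{lemma}\label{lem:wheeler}
The order of the classes is a Wheeler order of $\U'$.
\end{lemma}

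\begin{proof}
The label $\lambda(x)$ is the first symbol of $\lo(x)$. It is therefore constant on
classes and nondecreasing along the list, which gives (W1).

If (W2) fails, there are input edges $(x',x,a)$ and $(y',y,a)$ with $[x]<[y]$ and
$[y']<[x']$. They lie in different inputs, because each input satisfies (W2). Take
any $\alpha\in S(x')$ and $\beta\in S(y')$. Then $a\,\alpha[1,n-1]\in S(x)$ and
$a\,\beta[1,n-1]\in S(y)$. Applying~\eqref{eq:sep} to $x<y$ and to $y'<x'$ yields
\[
\alpha[1,n-1]\preceq\beta[1,n-1]\qquad\text{and}\qquad\beta\preceq\alpha .
\]
So $\alpha$ and $\beta$ agree on their first $n-1$ symbols. As both were arbitrary,
Lemma~\ref{lem:short} gives $x'\equiv y'$, contrary to $[y']<[x']$.
\end{proof}

\subsection{Implementation details and analysis}

The strings $\lo$ and $\hi$ are never stored. To compare two of them we follow the
two walks in step, which takes $\Oh(n)$ time and a constant number of
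$\Oh(\log n)$-bit variables. The merge makes at most $2n$ comparisons. We record the
result list in an $n$-bit array $Z$ that gives the input of each element. Another
$n-1$ comparisons, namely test~\eqref{eq:test} on consecutive elements, mark the
class boundaries in an $n$-bit array $B$. Scanning $Z$ and $B$ with one counter per
input then enumerates the classes and their members in $\Oh(n)$ time.

To write $\U'$ we use a third array $M$, with one bit per state of $Q$, and we ignore
the imaginary loops. For each class $X$ in order, we clear $M$ and mark the
successors of the members of $X$. One scan of the list then finds the classes that
contain a marked state. These are the distinct successors of $X$ in increasing order.
Their number is the entry of $X$ in $O$, and their labels, sorted by (W1), are its
entries in $L$. The same procedure with predecessors gives the entry of $X$ in $I$.
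The array $C$ consists of the running sums of these in-degrees at the points where
the label changes. The final bit of $X$ is read from its members.

Each class costs $\Oh(n)$ time plus a constant per input edge incident to it. The
inputs have at most $n^2$ edges, since the label of an edge is determined by its
target. The total time is thus $\Oh(n^2)$, and the only arrays are $Z$, $B$ and $M$.
Together with Lemmas~\ref{lem:fail}, \ref{lem:lang} and~\ref{lem:wheeler}, this
proves our main result.

\begin{theorem}\label{thm:wheeler}
There is an algorithm that takes the succinct representations of two Wheeler automata
and, in $\Oh(|V|^2)$ time and $3|V|+\Oh(\log|V|)$ bits of working space, does one of
the following. Either it correctly reports that their union automaton $\U$ has no
Wheeler order, or it outputs the succinct representation of a Wheeler automaton $\U'$
that has at most $|V|$ states and recognizes the language of $\U$.\qed
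\end{theorem}

A compatible Wheeler order is in particular a Wheeler order, so
Theorem~\ref{thm:wheeler} contains the final theorem of~\cite{ELM}. If we only want
to know which of the two outcomes occurs, no array is needed and $\Oh(\log|V|)$ bits
suffice. As in~\cite{ELM}, success does not imply that $\U$ itself has a Wheeler
order, and failure does not exclude that some other Wheeler automaton recognizes the
union language.

\end{document}
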